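\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in,a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pd}{\mathscr{P}_2(\mathbb{R}^d)}
\newcommand{\Law}{\operatorname{Law}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of Parker's Convexity Criterion\\ on the $2$-Wasserstein Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parker proved that, for a differentiable function on the $2$-Wasserstein space, convexity along geodesics, along generalised geodesics and along acceleration-free curves are the same property. We give a short proof which examines a hypothetical counterexample at a single instant, namely the last time at which the convexity inequality fails by the largest amount. For continuous functions, the argument needs only subdifferentiability at discrete measures, and this condition is also necessary.
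\end{abstract}

\section{Introduction}

\subsection{Three Notions of Convexity and Main Result.}
A transport plan induces a curve of measures if each particle is moved at constant velocity from its source to its destination. Following Parker \cite{Parker}, we call such a curve \emph{acceleration-free}. Optimal plans induce the geodesics which underlie McCann's displacement convexity \cite{McCann}. Coupling both endpoints optimally to a third measure gives the generalised geodesics used by Ambrosio, Gigli and Savar\'e \cite{AGS} in the study of gradient flows. Each of the three classes of curves has its own notion of convexity, and in Section Three we give a new proof that these notions agree for differentiable functions.

\begin{theorem}[Parker {\cite[Theorem 1.1]{Parker}}]\label{main}
Let $d\geq1$ and $\lambda\in\R$. For a differentiable function $F\colon\Pd\to\R$, the following properties are equivalent.
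\begin{enumerate}
\item $\lambda$-geodesic convexity.
\item $\lambda$-convexity along generalised geodesics.
\item $\lambda$-convexity along acceleration-free curves.
\end{enumerate}
\end{theorem}

The substance of the theorem is that (1) implies (3). Property (3) is also known as \emph{total convexity} \cite{CSS}.

\subsection{Strategy of Proof - Theorem \ref{main}.}
If the convexity inequality fails, then by continuity it fails for a system of finitely many particles. Let $g(t)$ be the amount by which it fails at time $t$, and let $s$ be the last time at which $g$ is maximal. Near time $s$, every particle is closer to the position it had at time $s$ than to any other position occupied at that time. Its motion away from time $s$ is therefore the only optimal one. Differentiability of $F$ now gives $g'(s)=0$. Geodesic convexity places $g$ below a descending chord to the right of $s$, which gives $g'(s)<0$.

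\subsection{A One-Sided Criterion.}
Since the derivative is taken only at a maximum, a lower bound on $F$ can replace its first-order expansion. In Section Four, which is not needed for Theorem \ref{main}, we turn this observation into a characterisation.

\begin{theorem}\label{sharp}
Let $\lambda\in\R$. A continuous function $F\colon\Pd\to\R$ is $\lambda$-convex along acceleration-free curves if and only if it is $\lambda$-geodesically convex and subdifferentiable at every discrete measure.
\end{theorem}

For $d\geq2$, Cavagnari, Savar\'e and Sodini \cite[Theorem 5.6]{CSS} show that continuity and (1) already imply (3); see also Bertucci \cite{Bertucci}. That statement is false for $d=1$, where particles cannot avoid one another, so it does not yield all of Theorem \ref{main}. The interest of Theorem \ref{sharp} lies in this remaining dimension.

\subsection{A Note on Earlier Proofs.}
The closest arguments are Parker's and the more condensed one of Ushiyama, Feng, Fujii, Fujimoto and Isobe \cite[Theorem 2]{UFFFI}, who also allow a convex constraint. Both work along a curve of discrete measures. They establish convexity on a short interval on each side of every time, use the derivative to join the two intervals, and then pass from local to global convexity.

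We remove these three stages. We never prove that a function is convex, or differentiable, on an interval: one derivative at one time is compared with one chord. Nor does our proof use cyclical monotonicity, the uniqueness theorem for restrictions of geodesics, or a reduction to $\lambda=0$. Its only imports from optimal transport are the existence of optimal plans and, for the easy implication from (3) to (2), the gluing lemma.

The individual ingredients are not ours. The reduction to discrete measures and the short-time optimality of their motion are due to Parker and, independently, to Cavagnari, Savar\'e and Sodini. The nearest-point comparison in Lemma \ref{nearest} is standard in quantisation \cite{GL}, and the same comparison of costs is used for empirical measures on the hyperbolic plane in \cite[Section 8.2]{Split}. Testing convexity at an extreme maximum point is a classical device for functions of one variable (cf.\ \cite[Chapter III]{HLP}). Our contribution is to apply this device directly to the failure of the Wasserstein inequality.

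\section{Notation and Preliminaries}

\subsection{Notation.}
We write $\Pd$ for the Borel probability measures on $\R^d$ with finite second moment, and call a measure \emph{discrete} if its support is finite. All random variables are $\R^d$-valued and square integrable, with norm $\|X\|:=(\E|X|^2)^{1/2}$.

A \emph{coupling} of $\mu,\nu\in\Pd$ is a pair $(X,Y)$, on any probability space, with $\Law(X)=\mu$ and $\Law(Y)=\nu$. The transport plans between $\mu$ and $\nu$ are exactly the joint laws of such pairs. The distance $W_2(\mu,\nu)$ is the infimum of $\|X-Y\|$ over all couplings, and a coupling or its plan is \emph{optimal} if it attains this infimum. We equip $\Pd$ with $W_2$.

\subsection{Preliminaries.}
We use two standard facts. Any two measures in $\Pd$ have an optimal coupling \cite[Theorem 4.1]{Villani}. Any two plans with the same first marginal are the laws of $(Z,X)$ and $(Z,Y)$ for some triple $(Z,X,Y)$; this is the gluing lemma \cite[Lemma 5.3.2]{AGS}.

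The definitions below are those of \cite{Parker}, expressed with random variables. Fix $F\colon\Pd\to\R$ and $\lambda\in\R$. Given a pair $(X,Y)$ and $t\in[0,1]$, set $X_t:=(1-t)X+tY$ and $\mu_t:=\Law(X_t)$, and define the \emph{defect}
\begin{equation}\label{defect}
D_{X,Y}(t):=F(\mu_t)-(1-t)F(\mu_0)-tF(\mu_1)+\frac{\lambda}{2}\,t(1-t)\|X-Y\|^2 .
\end{equation}
The function $D_{X,Y}$ depends only on the joint law of $(X,Y)$.

\begin{defn}
The function $F$ is
\begin{enumerate}
\item \emph{$\lambda$-geodesically convex} if any two measures in $\Pd$ have at least one optimal coupling $(X,Y)$ with $D_{X,Y}\leq0$ on $[0,1]$;
\item \emph{$\lambda$-convex along generalised geodesics} if any three measures in $\Pd$ are the respective laws of some $Z,X,Y$ such that $(Z,X)$ and $(Z,Y)$ are optimal and $D_{X,Y}\leq0$ on $[0,1]$;
\item \emph{$\lambda$-convex along acceleration-free curves} if $D_{X,Y}\leq0$ on $[0,1]$ for every pair $(X,Y)$.
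\end{enumerate}
\end{defn}

\begin{defn}
The function $F$ is \emph{differentiable at} $\mu$ if there is $\xi\in L^2(\mu;\R^d)$ such that
\begin{equation}\label{diff}
F(\nu)-F(\mu)=\E[\xi(X)\cdot(Y-X)]+o(W_2(\mu,\nu))
\end{equation}
as $\nu\to\mu$, for all optimal couplings $(X,Y)$ of $\mu$ and $\nu$. It is \emph{differentiable} if this holds at every $\mu\in\Pd$. It is \emph{subdifferentiable at} $\mu$ if, for some such $\xi$, Equation \eqref{diff} holds with $\geq$ in place of $=$.
\end{defn}

The expectation in \eqref{diff} has modulus at most $\|\xi\|_{L^2(\mu)}W_2(\mu,\nu)$, so a differentiable function is continuous.

\section{From Geodesics to Acceleration-Free Curves}

We first record that small displacements of a discrete measure are uniquely optimal. We then prove Theorem \ref{main} and close with an example which shows where differentiability matters.

\subsection{Small Displacements of Discrete Measures.}

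\begin{lemma}\label{nearest}
Let $r>0$ and let $X$ take values in a finite set $S$ whose distinct points are at least $2r$ apart. If $|Y-X|<r$ almost surely, then $\Law(X,Y)$ is the only optimal plan between $\Law(X)$ and $\Law(Y)$.
\end{lemma}

\begin{proof}
A point $y$ at distance less than $r$ from $S$ has a unique nearest point $p(y)\in S$, and $X=p(Y)$ almost surely. Let $(X',Y')$ be any coupling of the same two measures. Since $X'\in S$, we have $|X'-Y'|\geq|p(Y')-Y'|$ almost surely, with equality only where $X'=p(Y')$. Hence
\[
\|X'-Y'\|\geq\|p(Y')-Y'\|=\|X-Y\|.
\]
Equality forces $(X',Y')=(p(Y'),Y')$ almost surely, and this pair has the same law as $(X,Y)$.
\end{proof}

\subsection{The Last Maximum and Proof of Theorem \ref{main}.}

\begin{proof}[Proof of Theorem \ref{main}]
Gluing two optimal plans shows that (3) implies (2). To obtain (1) from (2), take the first two of the three measures to be equal. Then $\|Z-X\|=0$, so $(X,Y)$ is optimal.

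Now assume (1) and suppose that $D_{X,Y}(t)>0$ for some $X,Y,t$. Since $F$ is continuous and $W_2(\Law(U),\Law(U'))\leq\|U-U'\|$ for all $U,U'$, the defect is continuous in $(X,Y,t)\in L^2\times L^2\times[0,1]$. Simple functions are dense in $L^2$, so we may assume that $X$ and $Y$ take finitely many values. The continuous function $g:=D_{X,Y}$ vanishes at $0$ and $1$ and is positive somewhere. Its \emph{last} maximum point $s$ therefore lies in $(0,1)$.

Put $V:=Y-X$, so that $X_{s+h}=X_s+hV$. As $X_s$ takes finitely many values and $V$ is bounded, Lemma \ref{nearest} gives $0<\varepsilon<\min\{s,1-s\}$ such that
\begin{equation}\label{unique}
\Law(X_s,X_{s+h})\text{ is the only optimal plan between }\mu_s\text{ and }\mu_{s+h}\quad\text{for }|h|\leq\varepsilon.
\end{equation}
In particular $W_2(\mu_s,\mu_{s+h})=|h|\,\|V\|$, and differentiability at $\mu_s$ reads
\begin{equation}\label{expansion}
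F(\mu_{s+h})=F(\mu_s)+h\,\E[\xi(X_s)\cdot V]+o(|h|).
\end{equation}
By \eqref{defect}, $g(t)$ is the sum of $F(\mu_t)-\frac{\lambda}{2}\|V\|^2t^2$ and an affine function of $t$. Thus $g'(s)$ exists, and $g'(s)=0$ because $s$ is an interior maximum point.

The same description of $g$ gives the equality in
\[
g(s+\theta\varepsilon)-(1-\theta)g(s)-\theta g(s+\varepsilon)=D_{X_s,X_{s+\varepsilon}}(\theta)\leq0,\qquad 0<\theta\leq1.
\]
The inequality is (1) applied to $\mu_s$ and $\mu_{s+\varepsilon}$, for which \eqref{unique} leaves no other choice of plan. Dividing by $\theta$ and letting $\theta\downarrow0$, we obtain
\[
0=\varepsilon g'(s)\leq g(s+\varepsilon)-g(s).
\]
This is impossible, since $s$ is the last maximum point of $g$.
\end{proof}

The following untruncated variant of Parker's example \cite[Section 3]{Parker} shows that, without differentiability, the maximum of $g$ can be a corner.

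\begin{example}
Let $d=1$, $\lambda=0$ and $F(\mu):=-\iint|x-x'|\,d\mu(x)\,d\mu(x')$, which is Lipschitz for $W_2$. Optimal couplings on the line are monotone: an optimal $(X,Y)$ and an independent copy $(X',Y')$ satisfy $(X-X')(Y-Y')\geq0$ almost surely. Hence $F$ is affine along geodesics. However, if $X$ is uniform on $\{-1,1\}$ and $Y=-X$, then $D_{X,Y}(t)=1-|1-2t|$.
\end{example}

\section{A One-Sided Convexity Criterion}

We now prove Theorem \ref{sharp}. Sufficiency requires one change to the preceding proof. Necessity is a form of the invariance under barycentric projection established in \cite{CSS}, and we include a direct argument.

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that $F$ is $\lambda$-geodesically convex and subdifferentiable at discrete measures. Apart from continuity, the proof of Theorem \ref{main} used differentiability only to show that $g'(s)=0$. Since $\mu_s$ is discrete, \eqref{expansion} now holds with $\geq$. Therefore, for some $a\in\R$,
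\[
ah+o(|h|)\leq g(s+h)-g(s)\leq0\qquad\text{as }h\to0.
\]
Taking both signs of $h$ gives $a=0$, and hence $g'(s)=0$. The rest of that proof is unchanged.

Conversely, suppose that $F$ is $\lambda$-convex along acceleration-free curves. Then it is $\lambda$-geodesically convex. Set $G(\mu):=F(\mu)-\frac{\lambda}{2}\int|x|^2\,d\mu$. Because
\[
\|X_t\|^2=(1-t)\|X\|^2+t\|Y\|^2-t(1-t)\|X-Y\|^2,
\]
the continuous map $X\mapsto G(\Law(X))$ is convex on $L^2$ of any probability space. Fix $\mu=\sum_{i=1}^na_i\delta_{x_i}$ with $a_i>0$ and distinct $x_i$. The function $(y_1,\dots,y_n)\mapsto G(\sum_ia_i\delta_{y_i})$ is finite and convex on $(\R^d)^n$. It thus has a subgradient at $(x_1,\dots,x_n)$, which we write as $(a_i\zeta(x_i))_{i=1}^n$.

Given an optimal plan between $\mu$ and $\nu$, choose $X,Y_1,Y_2,\dots$ such that each $(X,Y_k)$ has this plan as its law and the $Y_k$ are conditionally independent given $X$. The averages $\frac1N\sum_{k\leq N}Y_k$ converge in $L^2$ to $B:=\E[Y_1\mid X]$, which is a function of $X$. Convexity and continuity give the first inequality below, and the subgradient gives the second:
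\[
G(\nu)\geq G(\Law(B))\geq G(\mu)+\E[\zeta(X)\cdot(B-X)]=G(\mu)+\E[\zeta(X)\cdot(Y_1-X)].
\]
With $\xi(x):=\zeta(x)+\lambda x$, this becomes
\[
F(\nu)-F(\mu)\geq\E[\xi(X)\cdot(Y_1-X)]+\frac{\lambda}{2}W_2^2(\mu,\nu).
\]
Hence $F$ is subdifferentiable at $\mu$.
\end{proof}

\end{document}
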